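\documentclass[a4paper]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\ov}{\overline}
\font\cyr=wncyr10
\newcommand{\Sha}{\hbox{\cyr X}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
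\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Central $L$-values of the curves $y^2=x^N+1$]{Central $L$-values of the curves $y^2=x^N+1$, and of certain Hecke characters of CM fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $N$ be a power of an odd prime $p$ such that $\BQ(\mu_N)$ has odd class number, for example any power of $3$. We prove that the $L$-series of the Jacobian of $y^2=x^N+1$, and of each member of an explicit infinite family of its quadratic twists, is non-zero at $s=1$, both over $\BQ$ and over $\BQ(\mu_N)$. When $p\equiv 3 \bmod 4$, it follows that the Mordell--Weil and Tate--Shafarevich groups of these Jacobians are finite. The result is a special case of a non-vanishing theorem for self-dual Hecke characters of CM fields, in which the degree and the CM type are arbitrary. The proof shows that a theta period is a $2$-adic unit, using the fact that the square of an ample line bundle on an abelian variety in characteristic $2$ has no base points.
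\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime, and let $N>1$ be a power of $p$. For each square free positive integer $R$, write $J_N^{(R)}$ for the Jacobian over $\BQ$ of the curve
\begin{equation}\label{curve}
Ry^2=x^N+1,
\end{equation}
which has genus $(N-1)/2$. When $R=1$, this curve is a quotient of the Fermat curve of degree $2N$, and by Weil \cite{We} its $L$-series is a product of Hecke $L$-series whose characters are Jacobi sums. The problem of deciding when $L$-series of this kind vanish at $s=1$ goes back to Gross and Rohrlich \cite{GrR}. Over imaginary quadratic fields, Rohrlich \cite{Ro} proved that the central value is non-zero for an explicit infinite sequence of Hecke characters. As far as we know, there has been no such theorem for Jacobi sums of unbounded order, where the degree of the field tends to infinity. The purpose of this paper is to give one. Define $\fR$ to be the set of products $R=r_1\cdots r_k$, with $k\geq 0$, of distinct primes $r_i\neq p$ such that $r_i\equiv 1\bmod 4$ and $r_i$ has even order modulo $p$.

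\begin{thm}\label{main}
Let $M$ be a power of $p$ such that $\BQ(\mu_M)$ has odd class number, and let $N>1$ divide $M$. Then $L(J_N^{(R)}/E,1)\neq 0$ for all $R\in\fR$ and all subfields $E$ of $\BQ(\mu_M)$.
\end{thm}

\begin{cor}\label{sha}
Suppose in addition that $p\equiv 3\bmod 4$. Then $J_N^{(R)}(E)$ and the Tate--Shafarevich group $\Sha(J_N^{(R)}/E)$ are both finite.
\end{cor}

\noindent Ichimura and Nakajima \cite{IN} have shown that, for $p\leq 509$, the class number of $\BQ(\mu_{p^n})$ has the same parity for all $n\geq 1$. Thus the hypothesis holds for every power of every odd prime $p\leq 23$. In particular, the Jacobians of all the curves $y^2=x^{3^n}+1$ satisfy the rank part of the conjecture of Birch and Swinnerton-Dyer, and have finite Tate--Shafarevich group, over every number field contained in $\BQ(\mu_{3^\infty})$.

Theorem \ref{main} comes from a result about general CM fields. Fix an extension to $\BC$ of the $2$-adic absolute value of $\BQ$, with valuation ring $\sO$ and maximal ideal $\fm$. Let $K$ be a CM field, and $F$ its maximal real subfield. By a \emph{self-dual character of weight one} of $K$, we mean a Hecke character $\psi$ such that $\psi(\ov{\fa})=\ov{\psi(\fa)}$, and such that, for some CM type $\Phi$ of $K$, we have $\psi((\alpha))=\prod_{\sigma\in\Phi}\sigma(\alpha)$ whenever $\alpha$ is congruent to $1$ modulo the conductor. The centre of the functional equation of $L(\psi,s)$ is then $s=1$.

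\begin{thm}\label{general}
Let $K$ be a CM field in which $2$ is unramified. Assume that the classes of the ideals fixed by complex conjugation form a subgroup of odd index in the class group of $K$. Let $\psi$ be a self-dual character of weight one of $K$ such that
\begin{enumerate}
\item[(i)] $\psi$ is at most tamely ramified at the primes above $2$;
\item[(ii)] every odd prime of $F$ above which $\psi$ ramifies is either ramified in $K$, or is inert in $K$ and has norm $\equiv 1\bmod 4$;
\item[(iii)] $\psi(\fq)\equiv 1\bmod\fm$ for all but finitely many primes $\fq$ of $K$.
\end{enumerate}
Then $L(\psi,1)\neq 0$.
\end{thm}

\noindent There is no hypothesis on the root number, which is therefore $+1$, and $\Phi$ need not be ordinary at $2$. For CM fields of degree greater than $2$, formulae for central values in terms of theta functions were found by T. Yang \cite{Ya} and by Rodriguez Villegas and Yang \cite{RVY}, and were made explicit for $y^2=x^5+A$ by Stoll and Yang \cite{SY}. The earlier non-vanishing theorems known to us concern some, or most, of the members of a family. Diaconu and Tian \cite{DT}, and Jeong, Kwon and Park \cite{JKP}, obtain infinitely many non-vanishing twists of factors of Fermat Jacobians of prime degree. Masri and Yang \cite{MY}, and L. Yang \cite{YL}, find non-vanishing members among the canonical characters of a CM field, while Burungale, He, Tian and Ye \cite{BHTY} treat anticyclotomic towers. For imaginary quadratic fields, non-vanishing has been proved by $2$-adic arguments by Rodriguez Villegas \cite{RV}, using theta values, and by Zhao \cite{Zhao}, using Eisenstein series. With Zhao's method, Coates and Li \cite{CL} for $q\equiv 7\bmod 16$, and Kezuka and Li \cite{KL} for all primes $q\equiv 7\bmod 8$, treated the twists of Gross' character of $\BQ(\sqrt{-q})$ by products of inert primes $\equiv 1\bmod 4$. Conditions (ii) and (iii) are the analogues of their choice of twists, and of their use of a degree one prime above $2$ in the field of values of the character.

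We prove Theorem \ref{general} by writing a theta period, whose non-vanishing implies that of $L(\psi,1)$, as a sum of an odd number of terms, each congruent to $1$ modulo $\fm$. At an ordinary CM point, one could hope to read off such a congruence from the Fourier expansion of the theta series, by pairing the terms indexed by $y$ and $-y$. The CM points needed for \eqref{curve} are in general not ordinary at $2$. We therefore do the pairing on the torsion points of odd order of a CM abelian variety, and we use theta functions of the second order, because these cannot all vanish modulo $\fm$ at the origin. The integrality of theta values at torsion points belongs to Mumford's algebraic theory, and has been applied to Hecke $L$-values by Finis \cite{Fi} and by Bannai and Kobayashi \cite{BK}. Our argument says nothing about \eqref{curve} when the class number is even, and we do not prove the conjectural formula for the order of $\Sha$.

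\section{Preliminaries}

Until the proof of Theorem \ref{general} is complete, $K$ and $\psi$ satisfy its hypotheses. Put $g=[F:\BQ]$, let $\BA$ be the adele ring of $F$, and let $\epsilon$ be the quadratic character of $\BA^\times$ attached to $K/F$. For a place $v$ of $F$, put $K_v=K\otimes_FF_v$. If $v$ is finite, $\fo_v$ and $O_v$ denote the maximal orders of $F_v$ and $K_v$, and $q_v$ is the norm of $v$. We call $v$ \emph{odd} if it is finite and does not divide $2$. Let $T$ be the torus over $F$ of elements of $K$ of relative norm $1$, and put $T_v^0=T(F_v)\cap O_v^\times$.

Since $\sO/\fm$ has characteristic $2$, a complex number lies in $1+\fm$ as soon as its square does. In particular, $1+\fm$ contains the roots of unity of $2$-power order and the square roots of all odd integers. Let $\chi$ be the unitary idele class character of $K$ with $L(\chi,s)=L(\psi,s+\frac12)$, and let $\chi_v$ be its restriction to $K_v^\times$. For real $v$, we have $\chi_v(z)=(z/|z|)^{\pm1}$.

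\begin{lem}\label{chi}
The restriction of $\chi$ to $\BA^\times$ is $\epsilon$. For every odd $v$, the values of $\chi_v$ lie in $1+\fm$.
\end{lem}

\begin{proof}
We have $\chi(\ov{x})=\chi(x)^{-1}$, so the restriction is trivial on norms from $K$. It is non-trivial at the real places, and hence equals $\epsilon$. Now let $\fq$ be a prime of $K$ not above $2$, and let $x\in K_\fq^\times$. Let $S$ be a finite set of primes containing $\fq$ and those above $2$, outside which $\psi$ is unramified and satisfies the congruence (iii). Choose $\alpha\in K^\times$ close to $x$ at $\fq$, and close to $1$ at the other primes of $S$. In the product formula $\chi(\alpha)=1$, the primes of $S$ contribute $\chi_\fq(x)$, and every other finite prime contributes an element of $1+\fm$. The square of an archimedean factor has the form $\sigma(\alpha)/\ov{\sigma}(\alpha)$, which lies in $1+\fm$ because $\alpha\equiv 1\bmod 2$. Hence $\chi_\fq(x)\in 1+\fm$.
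\end{proof}

Let $e=\prod e_v$ be the standard character of $\BA/F$, obtained by composing that of $\BQ$ with the trace, and normalized so that $e_v(x)=\exp(2\pi ix)$ for real $v$. Let $\kappa\in K^\times$ satisfy $\ov{\kappa}=-\kappa$, and regard $K$ as a symplectic plane over $F$ by means of
\[
\langle w,w'\rangle=\Tr_{K/F}(\kappa w\ov{w'}).
\]
The \emph{class} of $\kappa$ at $v$ means its class modulo norms from $K_v^\times$. There are two possible classes if $v$ does not split in $K$. Choose a basis $w_1,w_2$ of $K$ over $F$ with $\langle w_1,w_2\rangle=1$. The irreducible Heisenberg representation $\rho_v$ on the Schwartz space $\CS(F_v)$ is given by
\[
\rho_v(aw_1+bw_2)\phi(y)=e_v(by+ab/2)\,\phi(y+a),
\]
and it satisfies
\begin{equation}\label{heis}
\rho_v(w)\rho_v(w')=e_v(\langle w,w'\rangle/2)\,\rho_v(w+w').
\end{equation}
Put $\iota_v\phi(y)=\phi(-y)$. By the \emph{standard operators} on $\CS(F_v)$ we mean
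\[
\phi(y)\mapsto|a|_v^{1/2}\phi(ay),\qquad \phi(y)\mapsto e_v(by^2)\phi(y)\qquad(a\in F_v^\times,\ b\in F_v),
\]
and the Fourier transform for the self-dual measure. They all commute with $\iota_v$. A change of the symplectic basis of $K_v$ conjugates $\rho_v$ by a product of standard operators. For finite $v$ and an $\fo_v$-lattice $\Lambda_v$ in $K_v$, we write $\Lambda_v^*$ for its dual with respect to $e_v(\langle\ ,\ \rangle)$.

By the first assertion of Lemma \ref{chi}, the character $\chi$ determines a unitary Weil representation $\omega_v$ of $T(F_v)$ on $\CS(F_v)$. We quote six known properties of it. The first four come from the explicit formulae for $\omega_v$ (see \cite{GeR}, \cite{Ku}, and \S\S1--2 of \cite{Ya}).

\begin{enumerate}
\item[(W1)] We have $\omega_v(t)\rho_v(w)\omega_v(t)^{-1}=\rho_v(tw)$. For finite $v$, each $\omega_v(t)$ is a product of standard operators, an eighth root of unity, and a value of $\chi_v$.

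\item[(W2)] If $v$ splits, then, for a symplectic basis adapted to $K_v=F_v\times F_v$, the element $(a,a^{-1})$ acts by $\phi(y)\mapsto\chi_v(a,1)|a|_v^{1/2}\phi(ay)$, up to replacing $a$ by $a^{-1}$.

\item[(W3)] Suppose that $v$ is odd, and that $K/F$ and $\chi$ are unramified at $v$. If $\Lambda_v$ is a fractional ideal of $O_v$ with $\Lambda_v^*=\Lambda_v$, then $T_v^0$ acts trivially on the line fixed by $\rho_v(\Lambda_v)$.

\item[(W4)] Suppose that $v$ is real, and identify $K_v$ with $\BC$ in such a way that $\langle iz,z\rangle>0$ for $z\neq0$. Up to scalars, there is a unique $\phi_v\neq 0$ for which $\exp(\pi\langle iz,z\rangle/2)\rho_v(z)\phi_v$ is holomorphic in $z$. It is a Gaussian, and so is even. It is fixed by $T(F_v)$ for exactly one of the two classes of $\kappa$.
\end{enumerate}

\noindent The next property is the epsilon dichotomy of Moen, Rogawski, and Harris, Kudla and Sweet (\cite{HKS}, Theorem 6.1), which is valid in every residue characteristic. For the last sentence, we combine it with the formula for root numbers over an unramified quadratic extension (\cite{GGP}, Proposition 3.1).

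\begin{enumerate}
\item[(W5)] Suppose that $v$ is finite and does not split. A character $\xi$ of $T(F_v)$ occurs in $\omega_v$ for exactly one of the two classes of $\kappa$. If $v$ is inert, this class depends only on the conductor of $x\mapsto\chi_v(x)\xi(x/\ov{x})^{\pm1}$.
\end{enumerate}

\noindent The sign in the exponent is fixed by conventions, and will play no role. Finally, let $\rho$, $\omega$, $\iota$ denote the products over all $v$ of the local operators, acting on $\CS(\BA)$, and put $\theta(\phi)=\sum_{y\in F}\phi(y)$. This functional is invariant under $\rho(K)$, $\omega(T(F))$ and $\iota$. The last property is a consequence of the Rallis inner product formula (\cite{Rog}, \cite{Ya}; see also \cite{BFG}, where the local and global criteria are stated in general).

\begin{enumerate}
\item[(W6)] If $\int_{T(F)\backslash T(\BA)}\theta(\omega(t)\phi)\,dt\neq0$ for some $\phi\in\CS(\BA)$, then $L(\chi,\frac12)\neq0$.
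\end{enumerate}

\section{The choice of the local data}

Let $\Sigma$ be a finite non-empty set of odd places of $F$, containing all the odd places where $K/F$ or $\chi$ ramifies, and such that each $v\in\Sigma$ is either ramified in $K$, or inert in $K$ with $q_v\equiv1\bmod4$. Such a set exists by (ii). We can make it non-empty by the Chebotarev theorem, because $\sqrt{-1}\notin K$. By (W1), the operator $\omega_v(-1)\iota_v$ commutes with $\rho_v$, and so
\[
\omega_v(-1)=s_v\iota_v,\qquad s_v=\pm1.
\]
We say that $\kappa$ is \emph{admissible} at $v$ in the following cases:
\begin{enumerate}
\item[(a)] $v$ is real, and the Gaussian of (W4) is fixed by $T(F_v)$;
\item[(b)] $v\in\Sigma$, and $s_v=1$;
\item[(c)] $v\notin\Sigma$ is finite, and there is a fractional ideal $\Lambda_v$ of $O_v$ with $\Lambda_v^*=2^{-1}\Lambda_v$.
\end{enumerate}
Condition (c) always holds when $v$ splits. When $v$ is inert, it fixes the parity of the valuation of $\kappa$, and so holds for exactly one class. Any given $\kappa$ is admissible at almost all $v$.

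For odd $v$, let $\CS_v^1$ be the set of all even functions $\phi\in\CS(F_v)$ which take values in $\sO$ and satisfy $\phi(0)\equiv1\bmod\fm$. It contains the characteristic function $1_{\fo_v}$.

\begin{lem}\label{stable}
For odd $v$, the set $\CS_v^1$ is stable under the standard operators, and under $\omega_v(T(F_v))$.
\end{lem}

\begin{proof}
For the first two kinds of standard operator this is clear, since $q_v^{1/2}\in1+\fm$. Let $\phi\in\CS_v^1$ be invariant under translation by the ideal $\fa$. The volume of $\fa$ is a power of $q_v^{1/2}$, so the Fourier transform of $\phi$ is even and takes values in $\sO$. Its value at $0$ is $\mathrm{vol}(\fa)\sum_{y\in F_v/\fa}\phi(y)$. As $F_v/\fa$ has no element of order $2$, the terms with $y\neq0$ occur in equal pairs, and this value lies in $1+\fm$. The last assertion now follows from (W1) and Lemma \ref{chi}.
\end{proof}

\begin{lem}\label{odd}
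Let $v$ be odd. If $v\in\Sigma$, exactly one class of $\kappa$ is admissible at $v$. Whenever $\kappa$ is admissible at $v$, there exists $\phi_v\in\CS_v^1$ fixed by $T_v^0$, and for almost all $v$ we can take $\phi_v=1_{\fo_v}$.
\end{lem}

\begin{proof}
Suppose that $v\notin\Sigma$, so that the ideal $\Lambda_v$ in (c) is self-dual. For a suitable symplectic basis adapted to $\Lambda_v$, the line fixed by $\rho_v(\Lambda_v)$ is spanned by $1_{\fo_v}$. For almost all $v$, the basis $w_1,w_2$ will serve. By Lemma \ref{stable}, this line meets $\CS_v^1$ whatever the basis, and we conclude by (W3).

Suppose that $v\in\Sigma$. Then $T(F_v)=T_v^0=\{\pm1\}\times T'$, where all finite quotients of $T'$ have odd order. In the inert case, this is because $q_v+1\equiv2\bmod4$. Let $\phi_v$ be the average of $\omega_v(t)1_{\fo_v}$ over $t\in T'$. It is the average of an odd number of elements of $\CS_v^1$, and so lies in $\CS_v^1$. Thus $\phi_v$ is a non-zero eigenvector of $T(F_v)$, whose character is trivial on $T'$ and takes the value $s_v$ at $-1$. By (W5), elements $\kappa$ in different classes must give different signs $s_v$. Hence $s_v=1$ for exactly one class, and for this class $\phi_v$ is fixed by $T(F_v)$.
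\end{proof}

Now let $v$ divide $2$, and assume that $\kappa$ is admissible at $v$. By \eqref{heis}, the restriction of $\rho_v$ to the ideal $\Lambda_v$ in (c) is a homomorphism. Let $V_v$ be the space of vectors fixed by $\rho_v(\Lambda_v)$, and put
\[
U_v=T(F_v)\cap(1+2O_v).
\]
Because $2$ is unramified in $K$, the index of $U_v$ in $T_v^0$ is $q_v-1$ or $q_v+1$, according as $v$ is split or inert. In particular, it is odd.

\begin{lem}\label{two}
The space $V_v$ has dimension $q_v$, and both $\iota_v$ and $U_v$ act trivially on it.
\end{lem}

\begin{proof}
Choose a symplectic basis $w_1',w_2'$ with $\Lambda_v=\fa w_1'+\fb w_2'$ for ideals $\fa,\fb$ of $F_v$. Then $V_v$ becomes the space of all functions on $2^{-1}\fa/\fa$, extended by zero. So it has dimension $q_v$, it consists of even functions, and it is irreducible under $\rho_v(\Lambda_v^*)$. If $v$ splits, we can take the basis to be adapted to $K_v=F_v\times F_v$, and then (W2) and (i) show that $U_v$ acts trivially.

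Assume that $v$ is inert, and drop it from the notation. Write $\Lambda=\alpha O$ with $\alpha\in F_v^\times$, and choose $\delta\in O^\times$ with $\ov\delta=-\delta$. Put
\[
\rho_0(w)=\rho_v(\alpha w),\qquad [w,w']=(w\ov{w'}-\ov{w}w')/\delta,\qquad e_0(y)=e_v(\alpha^2\kappa\delta y/2).
\]
Then $\rho_0(w)\rho_0(w')=e_0([w,w'])\rho_0(w+w')$. The pairing $[\ ,\ ]$ is perfect on $O$, so the condition $\Lambda^*=2^{-1}\Lambda$ says that $e_0$ is trivial on $\fo$ but not on $2^{-1}\fo$. Since $\rho_0(O)$ fixes $V$, we find that
\begin{equation}\label{shift}
\rho_0(uw)\phi=e_0\big(w\ov{w}(u-\ov{u})/\delta\big)\,\rho_0(w)\phi\qquad\text{if }\phi\in V,\ u\in U,\ (u-1)w\in O.
\end{equation}
Every $u\in U$ can be written as $z/\ov{z}$ with $z\in1+2O$. Indeed, we can take $z=x+u\ov{x}$, where $x\in O$ has trace $1$. Moreover, if $u=z/\ov{z}$ and $z=1+2^my$, with $m\geq1$ and $y\in O$, then
\begin{equation}\label{diff}
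\frac{u-\ov{u}}{\delta}=2^{m+1}\cdot\frac{y-\ov{y}}{\delta}\cdot\frac{1+2^{m-1}(y+\ov{y})}{z\ov{z}}.
\end{equation}
Taking $m=1$, we see that the factor in \eqref{shift} is $1$ for all $u\in U$ and $w\in2^{-1}O$. By (W1), the operator $\omega_v(u)$ preserves $V$ and commutes on it with $\rho_v(\Lambda^*)$. Therefore $U$ acts on $V$ by a character $\eta$.

We claim that $V$ is the whole $\eta$-eigenspace of $U$ in $\CS(F_v)$. Let $\phi'$ lie in this eigenspace and be orthogonal to $V$. Let $w$ have valuation $-j$, where $j\geq2$, and take $m=2j-2$ in \eqref{diff}. Then $(u-1)w\in O$. As $y$ varies, $(y-\ov{y})/\delta$ runs over $\fo$, and so $w\ov{w}(u-\ov{u})/\delta$ runs over all classes of $2^{-1}\fo/\fo$. Hence we can choose $u$ for which the factor $c$ in \eqref{shift} is not $1$. For all $\phi\in V$, we then have
\[
(\rho_0(w)\phi,\phi')=(\omega_v(u)\rho_0(w)\phi,\omega_v(u)\phi')=(\rho_0(uw)\phi,\phi')=c\,(\rho_0(w)\phi,\phi'),
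\]
so that $\phi'$ is orthogonal to $\rho_0(w)V$. For $w\in2^{-1}O$ we have $\rho_0(w)V=V$. Since $\rho_v$ is irreducible, it follows that $\phi'=0$, which proves the claim.

Suppose now that $\eta\neq1$, and let $\xi$ be any of its $q_v+1$ extensions to $T(F_v)$. By (i), the restriction to $1+2O$ of the character $\chi_v(x)\xi(x/\ov{x})^{\pm1}$ is $\eta(x/\ov{x})^{\pm1}$, which is non-trivial. So the conductor of this character is the same for every $\xi$. By (W5), either all of these extensions occur in $\omega_v$, or none of them does. Both are impossible, because the $\eta$-eigenspace has dimension $q_v$. Thus $\eta=1$.
\end{proof}

\begin{prop}\label{kappa}
There exists $\kappa$ which is admissible at every place of $F$.
\end{prop}

\begin{proof}
Fix $v_0\in\Sigma$. By class field theory, given any finite set of non-split places other than $v_0$, there is an element of $F^\times$ which is not a local norm at the places of this set, and is a local norm at all other places except possibly $v_0$. We can therefore find $\kappa$ which is admissible at all $v\neq v_0$. For each such $v$, there is a non-zero even vector fixed by $\omega_v(-1)$, by (W4), Lemma \ref{odd} or Lemma \ref{two}. Hence $s_v=1$ for $v\neq v_0$, and $\omega(-1)=s_{v_0}\iota$. As $\theta$ is invariant under both $\omega(-1)$ and $\iota$, we must have $s_{v_0}=1$.
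\end{proof}

\section{A congruence for certain theta values}

From now on, $\kappa$ is as in Proposition \ref{kappa}. Let $\phi_\infty$ be the product of the Gaussians in (W4), and put $V=\bigotimes_{v\mid2}V_v$, which has dimension $2^g$. Let $\BA'$ be the restricted product of the $F_v$ over the odd places, and let $\phi^0\in\CS(\BA')$ be the product of the functions $1_{\fo_v}$. We write $\rho_\infty$ and $\rho'$ for the products of the $\rho_v$ over the real places and the odd places, respectively. The goal of this section is the following result.

\begin{thm}\label{cong}
There exists $s\in V$ such that, for every even function $\phi\in\CS(\BA')$ with values in $\sO$, we have
\[
\theta(\phi_\infty\otimes s\otimes\phi)\equiv\phi(0)\bmod2\sO.
\]
\end{thm}

We begin by identifying $V$ with a space of sections. Let $\Lambda$ be the lattice in $K$ whose completion is the chosen ideal $\Lambda_v$ for $v\mid2$, and is $\fo_vw_1+\fc_vw_2$ for odd $v$, where $\fc_v$ is the largest ideal on which $e_v$ is trivial. The latter lattice is self-dual and fixes $1_{\fo_v}$. Thus the dual of $\Lambda$ under the form $B=\Tr_{F/\BQ}\langle\ ,\ \rangle$ is $2^{-1}\Lambda$, that is to say, $B/2$ is unimodular on $\Lambda$. Give $K_\infty=K\otimes\BR$ the complex structure of (W4), and put
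\[
H(z,z')=B(iz,z')+iB(z,z'),\qquad X=K_\infty/\Lambda.
\]
Then $H$ is positive definite, and $X$ is an abelian variety with complex multiplication by an order of $K$. Let $\CM_\BC$ be the line bundle on $X$ with the factor of automorphy
\[
j(\lambda,z)=\exp\big(\pi H(z,\lambda)+\pi H(\lambda,\lambda)/2\big)\qquad(\lambda\in\Lambda).
\]
It is the quotient of $K_\infty\times\BC$ by the relations $(z,c)\sim(z+\lambda,j(\lambda,z)c)$. By the Appell--Humbert theorem (\cite{Mu}, \S2), we have $\CM_\BC=\CL_\BC^2$, where $\CL_\BC$ is a symmetric line bundle defining a principal polarization. In particular, $H^0(X,\CM_\BC)$ has dimension $2^g$. For $s\in V$ and $z\in K_\infty$, define
\[
f_s(z)=\theta(\rho_\infty(z)\phi_\infty\otimes s\otimes\phi^0),\qquad \vartheta_s(z)=\exp(\pi H(z,z)/2)f_s(z).
\]

\begin{lem}\label{sections}
The map $s\mapsto\vartheta_s$ is an isomorphism from $V$ onto $H^0(X,\CM_\BC)$.
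\end{lem}

\begin{proof}
The function $\vartheta_s$ is holomorphic by (W4). For $\lambda\in\Lambda$, the finite part of $\rho(\lambda)$ fixes $s\otimes\phi^0$, and $\theta$ is invariant under $\rho(\lambda)$. So \eqref{heis} gives $f_s(z+\lambda)=\exp(\pi iB(z,\lambda))f_s(z)$, which is equivalent to $\vartheta_s(z+\lambda)=j(\lambda,z)\vartheta_s(z)$. Suppose that $f_s=0$. The vectors $\rho_\infty(z)\phi_\infty$ span a dense subspace of $\CS(F\otimes\BR)$, so $s\otimes\phi^0$ must vanish at every point of $F$. As $F$ is dense in the finite adeles, we get $s=0$. The map is therefore injective, and the two spaces have the same dimension.
\end{proof}

\begin{prop}\label{integral}
There exists $s\in V$ such that $f_s(0)=1$, and $f_s(w)\in\sO$ for all $w\in K$.
\end{prop}

\begin{proof}
Since $X$ has complex multiplication, the pair $(X,\CL_\BC)$ is defined over a number field over which $X$ has good reduction everywhere \cite{ST}. Hence it extends to an abelian scheme $\CX$ over $\sO$ with a symmetric relatively ample line bundle $\CL$. Put $\CM=\CL^2$. We scale the identification of its generic fibre with $\CM_\BC$ so that the class $m_0$ of $(0,1)$ generates the fibre of $\CM$ along the zero section.

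The higher cohomology of an ample line bundle on an abelian variety vanishes (\cite{Mu}, \S16), so every section of $\CM$ on the special fibre lifts to $\CX$. In any characteristic, the square of an ample line bundle on an abelian variety has no base points (\cite{Mu}, \S6 and \S16). Thus some element of $H^0(\CX,\CM)$ does not vanish at the origin of the special fibre. By Lemma \ref{sections}, it is $\vartheta_s$ for some $s\in V$. Then $f_s(0)$ is a unit of $\sO$, and we may assume that it is $1$.

Let $w\in K$, and choose an integer $n\geq1$ with $nw\in\Lambda$. The image of $w$ in $X$ extends to a point $x\in\CX(\sO)$ killed by $n$. Let $m_w$ be the class of $(w,\exp(\pi H(w,w)/2))$ in the fibre of $\CM_\BC$ at $x$, so that the value of $\vartheta_s$ at $x$ is $f_s(w)m_w$. It suffices to prove that $m_w$ generates the $\sO$-module $x^*\CM$. As $\CM$ is symmetric, there is a unique isomorphism $\CM^{n^2}\simeq[n]^*\CM$ which sends $m_0^{n^2}$ to $m_0$. Over $\BC$ it is induced by the identity of $K_\infty\times\BC$, because $j(n\lambda,nz)=j(\lambda,z)^{n^2}$. It therefore sends $m_w^{n^2}$ to the class of
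\[
\big(nw,\exp(\pi H(nw,nw)/2)\big)=(nw,j(nw,0)),
\]
which is $m_0$. So $m_w^{n^2}$ generates $(x^*\CM)^{n^2}$, and $m_w$ generates $x^*\CM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cong}]
Take $s$ as in Proposition \ref{integral}, and put $\ell(\phi)=\theta(\phi_\infty\otimes s\otimes\phi)$, so that $\ell(\phi^0)=1$. Let $w\in K$ lie in $\Lambda_v$ for all $v\mid2$. The invariance of $\theta$ under $\rho(w)$ gives
\[
\ell(\rho'(w)\phi^0)=f_s(-w)\in\sO.
\]
Such $w$ are dense in $K\otimes_F\BA'$, so $\ell(\rho'(w)\phi^0)\in\sO$ for all $w\in K\otimes_F\BA'$. Up to roots of unity, the functions $\rho'(w)\phi^0$ are the additive characters of $\BA'$ restricted to the cosets of $\prod_{v\text{ odd}}\fo_v$. All finite quotients of this last group have odd order. By Fourier inversion on these quotients, the $\rho'(w)\phi^0$ span over $\sO$ all Schwartz functions with values in $\sO$. Hence $\ell$ takes values in $\sO$ on all such functions.

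Now let $\phi$ be even, with values in $\sO$. The function $\phi-\phi(0)\phi^0$ is even, is invariant under translation by a compact open subgroup $D$ of $\BA'$, and vanishes on $D$. Since $\BA'/D$ has no element of order $2$, we can write
\[
\phi-\phi(0)\phi^0=\phi_1(y)+\phi_1(-y),
\]
where $\phi_1\in\CS(\BA')$ has values in $\sO$. But $\phi_\infty$ and $s$ are even, and $\theta$ is invariant under $\iota$, so $\ell$ takes the same value on the two terms on the right. Therefore $\ell(\phi)=\phi(0)+2\ell(\phi_1)$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{general}]
Let $\BA_f$ denote the finite adeles of $F$, and put
\[
U=\prod_{v\mid2}U_v\times\prod_{v\text{ odd}}T_v^0,\qquad C=T(F)\backslash T(\BA_f)/U.
\]
The quotient of $T(\BA_f)$ by $\prod T_v^0$ is the group of ideals of $K$ of the form $\fa/\ov{\fa}$, and $T(F)$ consists of the elements $\alpha/\ov{\alpha}$. Thus $T(F)\backslash T(\BA_f)/\prod T_v^0$ is the quotient of the class group of $K$ by the classes of the ideals fixed by conjugation, which has odd order by hypothesis. Since $U_v$ has odd index in $T_v^0$, the order of $C$ is odd. By weak approximation for $T$, we can choose a set $\mathcal{C}$ of representatives for $C$ whose components above $2$ are all equal to $1$.

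Let $\phi'$ be the product of the vectors $\phi_v$ of Lemma \ref{odd}, let $s$ be given by Theorem \ref{cong}, and put $\phi=\phi_\infty\otimes s\otimes\phi'$. By admissibility and Lemma \ref{two}, the vector $\phi$ is fixed by $T(F\otimes\BR)\times U$. Hence the integral in (W6) is a positive multiple of
\begin{equation}\label{sum}
\sum_{t\in\mathcal{C}}\theta(\phi_\infty\otimes s\otimes\omega(t)\phi').
\end{equation}
By Lemma \ref{stable}, each function $\omega(t)\phi'$ is even, takes values in $\sO$, and is congruent to $1$ modulo $\fm$ at the origin. Theorem \ref{cong} shows that every term of \eqref{sum} lies in $1+\fm$. As the number of terms is odd, so does their sum. In particular, the sum is not zero, and (W6) gives $L(\psi,1)=L(\chi,\frac12)\neq0$.
\end{proof}

We turn to the curves \eqref{curve}. Take $K=\BQ(\mu_M)$, fix $R\in\fR$, and put $J=J_N^{(R)}$. For a prime $\fq\nmid2pR$ of $K$, let $\lambda_\fq$ and $\nu_\fq$ be the $N$-th power and quadratic residue symbols modulo $\fq$. For $1\leq a\leq N-1$, define
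\[
\psi_a(\fq)=-\nu_\fq(R)\sum_{u\bmod\fq}\lambda_\fq^a(u)\,\nu_\fq(1-u).
\]
As $\lambda_\fq(-1)=1$, the smooth model of \eqref{curve} has $\Nm\fq+1-\sum_a\psi_a(\fq)$ points modulo $\fq$. The same count over extensions of the residue field, together with the Hasse--Davenport relation, shows that the $\psi_a(\fq)$ are the eigenvalues of Frobenius.

\begin{lem}\label{jacobi}
Each $\psi_a$ is a self-dual character of weight one of $K$, and satisfies conditions (i), (ii) and (iii) of Theorem \ref{general}.
\end{lem}

\begin{proof}
The classical duplication formula for Jacobi sums gives
\[
\psi_a(\fq)=\nu_\fq(R)\cdot\lambda_\fq^a(4)\cdot\Big(-\sum_{u\bmod\fq}\lambda_\fq^a(u)\lambda_\fq^a(1-u)\Big).
\]
By \cite{We}, the third factor is a Hecke character which is unramified outside $p$. Its values are algebraic integers of absolute value $(\Nm\fq)^{1/2}$, so its infinity type is a CM type. The second factor is a character of $\Gal(K(2^{1/N})/K)$. It is unramified outside $2p$, and is tame above $2$ because its order is odd. The first factor is unramified outside $R$, because $R\equiv1\bmod4$. This proves (i). The relation $\psi_a(\ov\fq)=\ov{\psi_a(\fq)}$ follows from the Galois equivariance of the residue symbols.

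The prime of $F$ above $p$ ramifies in $K$. A prime $r$ dividing $R$ has even order in the cyclic group $\Gal(K/\BQ)$, so its decomposition group contains complex conjugation. Thus the primes of $F$ above $r$ are inert in $K$, and their norms are powers of $r\equiv1\bmod4$. This proves (ii). Finally, $\nu_\fq(1-u)=\pm1$ for $u\neq1$, and therefore
\[
\psi_a(\fq)\equiv-\sum_{u\neq1}\lambda_\fq^a(u)=1\bmod 2\sO,
\]
which proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The field $K$ is unramified at $2$ and has odd class number. Hence Theorem \ref{general} and Lemma \ref{jacobi} show that $L(J/K,s)=\prod_aL(\psi_a,s)$ is non-zero at $s=1$. The group $\mu_N$ acts on the curve, and the Galois group of $\BQ$ permutes its eigenlines in $H^1(J)$. So $H^1(J)$ is a sum of representations induced from Hecke characters of weight one of the fields $\BQ(\mu_{N'})$, where $N'>1$ divides $N$. Consequently, the twist $L(J,\eta,s)$ is entire for every character $\eta$ of $\Gal(K/\BQ)$. The product of these twists is $L(J/K,s)$, so none of them vanishes at $s=1$. For $E\subset K$, the function $L(J/E,s)$ is the product of some of them.
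\end{proof}

For the corollary, we use Theorem A of Zhang \cite{Zh}, which states the following. Let $F$ be totally real of odd degree, and let $f$ be a Hilbert newform over $F$ of parallel weight $2$ and trivial central character. Then there is an abelian variety $A_f/F$ whose $L$-series is, up to finitely many Euler factors, the product of the $L$-series of the conjugates of $f$. If $L(f,1)\neq0$, then $A_f(F)$ and $\Sha(A_f/F)$ are finite. A full account of the Euler system argument, which allows complex multiplication, is given by Nekov\'a\v{r} \cite{Ne}.

\begin{proof}[Proof of Corollary \ref{sha}]
As $p\equiv3\bmod4$, the field $F=\BQ(\mu_M)^+$ has odd degree. By automorphic induction, $\psi_a$ gives a Hilbert newform $f_a$ of parallel weight $2$ with $L(f_a,s)=L(\psi_a,s)$, and its central character is trivial by Lemma \ref{chi}. Over $F$, the representation $H^1(J)$ is a sum of Galois representations attached to the $f_a$. By Faltings' isogeny theorem, every simple factor of $J/F$ is isogenous to a factor of some $A_{f_a}$. Hence $J(F)$ and $\Sha(J/F)$ are finite. These representations are induced from $K$, so $J$ is isogenous over $F$ to its twist by $K/F$. The restriction of scalars of $J$ from $K$ to $F$ is therefore isogenous to $J^2$, and so $J(K)$ and $\Sha(J/K)$ are finite. For $E\subset K$, the kernel of $\Sha(J/E)\to\Sha(J/K)$ lies in the finite group $H^1(\Gal(K/E),J(K))$, and the corollary follows.
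\end{proof}

Theorem \ref{general} is not confined to the CM types arising from \eqref{curve}, as the next result shows.

\begin{cor}\label{types}
Let $K$ be a CM field of odd class number in which $2$ is unramified, and suppose that exactly one finite prime $\fp$ of $K$ is ramified over $F$. Then, for every CM type $\Phi$ of $K$, there is a self-dual character $\psi$ of weight one, of type $\Phi$ and conductor dividing $2\fp$, with $L(\psi,1)\neq0$.
\end{cor}

\begin{proof}
For $\alpha$ prime to $2\fp$, put $\alpha^\Phi=\prod_{\sigma\in\Phi}\sigma(\alpha)$, and let $\tau(\alpha)$ be the root of unity of odd order which is congruent to $\alpha^\Phi$ modulo $\fm$. Writing $\nu_\fp$ for the quadratic residue symbol, define
\[
\psi((\alpha))=\nu_\fp(\alpha)\,\tau(\alpha)^{-1}\alpha^\Phi\in1+\fm.
\]
We must check that the right hand side is $1$ when $\alpha$ is a unit. In this case $\alpha/\ov{\alpha}$ is a root of unity which is congruent to $1$ modulo $\fp$, and so has odd order. Hence $\alpha$ is the product of a root of unity of odd order and a unit of $F$. For the former the assertion is clear, and for the latter it is the product formula for $\epsilon$. Since $1+\fm$ is uniquely divisible by odd integers, $\psi$ extends uniquely to a homomorphism from the ideals prime to $2\fp$ to $1+\fm$. The relations $\psi(\fa)\psi(\ov{\fa})=\Nm\fa$ and $|\psi(\fa)|^2=\Nm\fa$ hold for principal ideals, and hence for all $\fa$. Thus $\psi$ is self-dual, and Theorem \ref{general} applies.
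\end{proof}

\noindent If $K=\BQ(\sqrt{-q})$ for a prime $q\equiv7\bmod8$, then $\tau=1$, and $\psi$ is one of the conjugates of Gross' character. Applied to its quadratic twists, Theorem \ref{general} gives another proof, for this conjugate, of the non-vanishing established in \cite{CL} and \cite{KL}.

\medskip

As a numerical illustration, take $p=3$. Then $\fR$ consists of the square free products of the primes $5,17,29,41,53,\dots$ which are congruent to $5$ modulo $12$. For every such $R$ and every $n\geq1$, the Jacobian of $Ry^2=x^{3^n}+1$, which has dimension $1,4,13,40,\dots$, has non-zero central value and finite Tate--Shafarevich group over $\BQ$, and it has no point of infinite order over $\BQ(\mu_{3^\infty})$. The condition on the order of the $r_i$ cannot be omitted. For instance, $65=5\times13$ is a product of primes $\equiv1\bmod4$, but $13$ has order $1$ modulo $3$. The elliptic curve $65y^2=x^3+1$ has rational torsion subgroup of order $2$, so its point $(4,1)$ has infinite order, and its $L$-series vanishes at $s=1$ by the theorem of Coates and Wiles. The smallest prime to which Theorem \ref{main} does not apply is $p=29$, for which $\BQ(\mu_p)$ has class number $8$.

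\end{document}
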